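\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmnoname}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{claim}[Theorem]{Claim}
\newtheorem{obs}{Observation}
\newtheorem{problem}{Problem}

\newcommand{\ol}{\overline}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}

\title{Short proofs for coloring bottomless rectangles and half-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keszegh showed that three colors suffice for a finite family of {\em bottomless rectangles} if every point covered at least twice must see two colors, and that two suffice if this is required only of points covered at least three times. We prove each statement by a direct induction of a few lines, with no strengthened hypothesis and no auxiliary graph. We give an equally short proof of his theorem on coloring {\em half-planes} with three colors.
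\end{abstract}

\section{Introduction}

Planar regions give rise to two hypergraph coloring problems. In the {\em primal} problem we color a finite point set, and each region defines a hyperedge, made up of the points it contains. In the {\em dual} problem we color a finite family of regions, with repetitions allowed, and each point of the plane defines a hyperedge, made up of the regions containing it. We say that the point {\em sees} the colors of these regions. A coloring is {\bf $k$-proper} if every hyperedge of size at least $k$ receives at least two colors. For a class $\mathcal R$ of regions, let $\chi_k(\mathcal R)$ and $\ol\chi_k(\mathcal R)$ be the least numbers of colors that always allow a $k$-proper coloring in the primal and in the dual problem, respectively. Neither number increases with $k$.

A {\bf bottomless rectangle} is a set $[a,b]\times(-\infty,c]$, and $c$ is its {\em height}. We write $\B$ for the class of these sets and $\HH$ for the class of half-planes. Keszegh \cite{K} determined $\chi_k(\B)$ and $\ol\chi_k(\B)$ for all $k\ge2$; see Table~\ref{values}. The main part of his solution, and our main subject, is the following.

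\begin{thmnoname}[Theorems \ref{three} and \ref{two}]
Every finite family of bottomless rectangles has a $2$-proper coloring with three colors and a $3$-proper coloring with two colors. Both numbers of colors are optimal.
\end{thmnoname}

We prove this in Section~\ref{secdual}. Section~\ref{sechp} treats the other two main results of \cite{K}.

\begin{thmnoname}[Theorems \ref{hpprimal} and \ref{hpdual}]
$\chi_3(\HH)=2$ and $\ol\chi_2(\HH)=3$.
\end{thmnoname}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & $2$ & $3$ & $\ge4$\\
\hline\hline
$\chi_k(\B)$ & 3 (Claim \ref{primal}) & 3 (Claim \ref{primal}) & 2 (Claim \ref{primal})\\
\hline
$\ol\chi_k(\B)$ & {\bf 3} (Thm \ref{three}) & {\bf 2} (Thm \ref{two}) & {\bf 2} (Thm \ref{two})\\
\hline
\end{tabular}
\caption{Keszegh's values. We simplify the proofs of the bold entries.}
\label{values}
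\end{table}

Our regions are closed, while the rectangles of \cite{K} are open. This makes no difference, for the following standard reason.

\begin{obs}\label{perturb}
In both problems, open and closed regions need the same number of colors. It is enough to color the input after a suitable small generic perturbation.
\end{obs}
\begin{proof}
For each of the finitely many hyperedges, fix one region or point defining it. Enlarge closed regions slightly, or shrink open ones, so that all incidences between these finitely many points and regions are kept and no point lies on a boundary. Now no hyperedge is lost by adding or removing boundaries, or by a sufficiently small perturbation.
\end{proof}

\subsection{Relation to earlier proofs}

For rectangles, both inductions in \cite{K} carry an extra hypothesis about the points of a base-line. With three colors it is restored after each step by a sequence of recolorings. With two colors the proof has four cases, the last of which has five subcases.

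The simplest earlier proofs that we know are due to Keszegh, Lemons and P\'alv\"olgyi \cite[Section 3]{KLP}, who view the rectangles as intervals arriving over time. For two colors they maintain a system of auxiliary ``active'' intervals and a forest with edges labelled ``same'' or ``different''. They check a list of invariants after every arrival, and read the coloring off the forest at the end. Their proof for three colors also builds an auxiliary graph online.

The two moves in our proof of Theorem~\ref{two}, discarding a covered rectangle and merging rectangles that will get the same color, come from the update rules of \cite{KLP}. What we add is to {\em cut the whole family at a highest triply covered point}. One move on just three rectangles then gives a smaller instance of the theorem itself. The active intervals, the forest and the invariants all become unnecessary.

Our proof of Theorem~\ref{three} shows that a lowest rectangle either has at most two colors to avoid, or lets us split the family into two smaller ones. Removing a region with few constraints is the method of Smorodinsky \cite{S}, which gives four colors here, as noted in \cite{K}. Gluing two colorings at a doubly covered point is one of the cases in Keszegh's proof for two colors. We show that one of these two steps always applies.

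The bound $\ol\chi_2(\HH)\le3$ is proved in \cite{K} by dualizing to oriented points, taking two convex hulls and showing that a graph on their vertices is outerplanar. The extension to pseudohalfplanes in \cite{K21} follows the same plan. We replace these steps by one observation about three half-planes.

The results on coloring points already have short proofs, and we claim no novelty for them. For completeness, Section~\ref{secprimal} recalls the arguments of \cite{K}, and Section~\ref{sechpprimal} that of Smorodinsky and Yuditsky \cite{SY}. No proof below relies on a cited result.

\section{Bottomless rectangles}

\subsection{Coloring points}\label{secprimal}

This subsection is not used in the rest of the paper.

\begin{claim}\label{primal}
$\chi_2(\B)=\chi_3(\B)=3$ and $\chi_4(\B)=2$.
\end{claim}
\begin{proof}[Proof (following \cite{K})]
Assume that no two points share a coordinate, and insert the points from bottom to top. The hyperedges are the sets that are at some moment consecutive in the left-to-right order. Coloring each new point differently from its neighbors gives $\chi_2(\B)\le3$.

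With two colors, leave the new point uncolored unless it has an uncolored neighbor. In that case color this adjacent pair so that the colored points still alternate. Two uncolored points are never adjacent after a step, so any four consecutive points include both colors. Coloring the leftover points arbitrarily gives $\chi_4(\B)=2$.

Finally, let $p_1,\dots,p_{12}$, from left to right, have $y$-coordinates
\[7,\ 8,\ 9,\ 1,\ 6,\ 2,\ 12,\ 11,\ 10,\ 5,\ 4,\ 3.\]
In a $2$-coloring one of the pairs $p_4p_5$, $p_5p_6$, $p_4p_6$ is monochromatic. This pair forms a hyperedge with each single point of the triple $p_1p_2p_3$, $p_7p_8p_9$, $p_{10}p_{11}p_{12}$, respectively. The triple is a hyperedge too, and one of these four hyperedges is monochromatic. Thus $\chi_3(\B)>2$.
\end{proof}

\subsection{Coloring bottomless rectangles}\label{secdual}

No general position is assumed in this subsection. All inductions are on the size of the family $\F$, the empty family being trivial.

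\begin{Theorem}\label{three}
$\ol\chi_2(\B)=3$. That is, three colors suffice, and may be needed, to make every point lying in two or more rectangles see two colors.
\end{Theorem}
\begin{proof}
For the lower bound, take the rectangles over $[-2,1]$ and $[-1,2]$ of height $1$, and the one over $[-2,2]$ of height $0$. The points $(0,1)$, $(-2,0)$, $(2,0)$ show that each pair is a hyperedge.

For the upper bound, let $B\in\F$ have the least height. Call another rectangle $A$ a {\em partner} of $B$ if some point lies in $A$ and $B$ only. If $B$ has at most two partners, color $\F\setminus\{B\}$ by induction and give $B$ a color used on no partner. A point lying in two rectangles other than $B$ sees two colors by induction, and any other point covered twice lies in $B$ and a partner.

Otherwise take three partners $A_1,A_2,A_3$, and points $p_i$ lying in $A_i$ and $B$ only. Since $B$ is lowest, the vertical line $\ell_i$ through $p_i$ meets only $A_i$ and $B$. Let $\ell_1,\ell_2,\ell_3$ be in left-to-right order. Then $A_1$ is strictly left of $\ell_2$ and $A_3$ is strictly right of it. So we can apply induction to the rectangles meeting the closed left side of $\ell_2$, and separately to those meeting its closed right side. The two subfamilies share only $A_2$ and $B$, and because of $p_2$ these get distinct colors in each coloring. Permute the colors in one coloring so that the two agree on $A_2$ and $B$. The combined coloring is $2$-proper, since all rectangles containing a given point belong to the same subfamily.
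\end{proof}

\begin{Theorem}\label{two}
$\ol\chi_3(\B)=2$. That is, the rectangles can be colored red and blue so that every point lying in three or more of them sees both colors.
\end{Theorem}
\begin{proof}
One color is clearly not enough. Call a point {\em heavy} if it lies in at least three rectangles. If there is no heavy point, any coloring works. Otherwise let $p$ be a highest heavy point, and cut off from every rectangle the part higher than $p$. This changes neither the heavy points nor which rectangles contain them. Take three rectangles containing $p$. They now have the same height.

\smallskip\noindent
{\em Case 1. One of them, $B$, is contained in another, $A$.} Delete $B$, color the rest by induction, and give $B$ the color opposite to that of $A$.

\smallskip\noindent
{\em Case 2. None of them contains another.} Then their left sides and their right sides come in the same order, say $A,B,C$. As they share $p$, the set $A\cup C$ is a bottomless rectangle, and
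\[A\cap C\subseteq B\subseteq A\cup C.\]
Replace all three by the single rectangle $A\cup C$ and color the new family by induction. Give $A$ and $C$ the color of $A\cup C$, and give $B$ the opposite color.

\smallskip
In both cases every point of $B$ sees both colors. A point outside $B$ lies in exactly as many red and as many blue rectangles as it does in the smaller family; in Case~2 this is because it lies in at most one of $A$ and $C$. So if it is heavy, it sees both colors by induction.
\end{proof}

This completes the proof of the main theorem. The next claim shows that we keep the running time of \cite{K}; the algorithms of \cite{KLP} are faster.

\begin{claim}
For $n$ rectangles, both proofs give $O(n^2)$ time algorithms.
\end{claim}
\begin{proof}
Sort the vertical sides once. In Theorem~\ref{three}, one scan of the sides finds the partners of $B$. A split produces families of sizes $n_1,n_2\ge3$ with $(n_1-2)+(n_2-2)=n-2$, so there are $O(n)$ recursive calls.

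For Theorem~\ref{two}, add the rectangles to a working family in order of decreasing height. After each addition, apply reductions until the working family has no heavy point. A highest heavy point, if there is one, is at the height of the rectangle added last, so one scan finds it. There are $n$ additions and at most $n$ reductions.
\end{proof}

The proof of Theorem~\ref{three} gives more. A coloring is {\em $k$-colorful} if every point lying in $d$ regions sees at least $\min(d,k)$ colors. Horev, Krakovski and Smorodinsky \cite{HKS} showed that $O(k)$ colors suffice for axis-parallel rectangles crossing a common axis-parallel line. For bottomless rectangles we get the exact value, which we have not seen stated before.

\begin{claim}\label{colorful}
Every finite family of bottomless rectangles has a $k$-colorful coloring with $2k-1$ colors, and this number is optimal.
\end{claim}
\begin{proof}
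For $1\le i\le k$ take $L_i=[-k,i]\times(-\infty,-i]$ and $R_i=[-i,k]\times(-\infty,-i]$, counting $L_k=R_k$ once. The point $(i,-i)$ lies exactly in $L_i,R_1,\dots,R_i$, and $(-i,-i)$ lies exactly in $R_i,L_1,\dots,L_i$. These hyperedges have size at most $k$ and cover all pairs, so the $2k-1$ rectangles need distinct colors.

For the upper bound, let $B$ be a lowest rectangle. Call a vertical line {\em light} if it meets $B$ and at most $k-1$ other rectangles. The rectangles meeting a light line form a hyperedge, so they get distinct colors in any $k$-colorful coloring. Hence, if some light line has rectangles strictly on both sides, we can split and glue as in Theorem~\ref{three}.

Suppose there is no such line. A light line with no rectangle strictly to its left meets exactly the rectangles that begin on it or to its left. These subfamilies are nested, so all such lines together meet at most $k-1$ rectangles besides $B$. The same holds on the right. Color $\F\setminus\{B\}$ by induction, and give $B$ a color missing from these at most $2k-2$ rectangles. A point of $B$ lying in more than $k$ rectangles already sees $k$ colors, and every other point of $B$ gains a new one.
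\end{proof}

\section{Half-planes}\label{sechp}

\subsection{Coloring points}\label{sechpprimal}

\begin{Theorem}\label{hpprimal}
$\chi_3(\HH)=2$. That is, a finite point set $P$ can be colored red and blue so that every half-plane with three or more of its points contains both colors.
\end{Theorem}
\begin{proof}[Proof (following \cite{SY})]
Call such a half-plane {\em heavy}. Every heavy half-plane contains a vertex of the convex hull of $P$. Take a minimal set of hull vertices meeting all heavy half-planes and color it red. Color the other points blue.

Suppose that a heavy half-plane $h$ has only red points. The hull vertices in $h$ form an arc of the hull, so $h$ contains three consecutive vertices $a,b,c$. By minimality, $b$ is the only red point of some heavy half-plane $h'$. A blue point $q\in h'$ is outside $h$, hence outside the triangle $abc$. Since $q$ lies in the angle of the hull at $b$, the segments $bq$ and $ac$ meet. This is impossible, as the first lies in $h'$ and the second in its complement.
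\end{proof}

\subsection{Coloring half-planes}

\begin{Theorem}\label{hpdual}
$\ol\chi_2(\HH)=3$. That is, three colors suffice, and may be needed, to make every point lying in two or more half-planes see two colors.
\end{Theorem}
\begin{proof}
For the lower bound, take $x\ge0$, $y\ge0$ and $x+y\le1$. The points $(1,1)$, $(-1,0)$, $(0,-1)$ show that each pair is a hyperedge.

For the upper bound we use induction, families of size at most three being trivial. By Observation~\ref{perturb}, assume that the boundary lines have distinct directions. If some half-plane is contained in the union of two others, delete it, color the rest by induction, and give it a color used on neither of the two. All its points see two colors, and other points are unaffected.

Otherwise, order the half-planes cyclically by their inner unit normals, and use three colors so that consecutive ones differ. We claim that this coloring is $2$-proper. Take two half-planes $A,C$ with normals $u_A,u_C$, and put the origin where their boundaries cross. Let $B$ be any other member whose normal is on the shorter arc between them, so that $u_B=\alpha u_A+\beta u_C$ with $\alpha,\beta>0$. If $B$ missed the origin, every $q\in B$ would satisfy $\langle u_B,q\rangle>0$ and so lie in $A$ or $C$, which we have excluded. Thus $B$ contains every $q$ with $\langle u_B,q\rangle\ge0$, and in particular $A\cap C\subseteq B$. A point of $A\cap C$ therefore lies in all half-planes along the arc from $A$ to $C$, and two of these are consecutive.
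\end{proof}

\section{Discussion}

The one value for half-planes left open in \cite{K} was determined by Fulek \cite{F}, who showed that $\ol\chi_3(\HH)=2$. The proof of Theorem~\ref{two} does not transfer directly, because the union of two half-planes is in general not a half-plane.

For bottomless rectangles, let $m(r)$ be the least $m$ such that every finite family has an $r$-coloring in which each point covered at least $m$ times sees all $r$ colors. Theorems~\ref{three} and~\ref{two} give $m(2)=3$. The best general bounds that we know are $m(r)\ge2r-1$ and $m(r)=O(r^{5.09})$; see \cite{C}, where the conjecture $m(r)=O(r)$ is also discussed. Cutting at a highest $m$-fold covered point is valid for every $m$, and it gives $m$ rectangles of equal height with a common point.

\begin{problem}
Is there a reduction on these $m$ rectangles that proves $m(r)=O(r)$?
\end{problem}

\begin{thebibliography}{9}

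\bibitem{C}
J.~Cardinal, K.~Knauer, P.~Micek, D.~P\'alv\"olgyi, T.~Ueckerdt and N.~Varadarajan, Colouring bottomless rectangles and arborescences, arXiv:1912.05251.

\bibitem{F}
R.~Fulek, Coloring geometric hyper-graph defined by an arrangement of half-planes, arXiv:1002.4529.

\bibitem{HKS}
E.~Horev, R.~Krakovski and S.~Smorodinsky, Conflict-free coloring made stronger, arXiv:1006.2926.

\bibitem{K}
B.~Keszegh, Coloring half-planes and bottomless rectangles, arXiv:1105.0169.

\bibitem{K21}
B.~Keszegh, Discrete Helly-type theorems for pseudohalfplanes, arXiv:2103.11142.

\bibitem{KLP}
B.~Keszegh, N.~Lemons and D.~P\'alv\"olgyi, Online and quasi-online colorings of wedges and intervals, arXiv:1207.4415.

\bibitem{S}
S.~Smorodinsky, On the chromatic number of geometric hypergraphs, {\em SIAM J. Discrete Math.} 21 (2007), 676--687.

\bibitem{SY}
S.~Smorodinsky and Y.~Yuditsky, Polychromatic coloring for half-planes, arXiv:1006.3191.

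\end{thebibliography}

\end{document}
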